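\documentclass[reprint,aps,prb]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ave}[1]{\langle #1\rangle}

\begin{document}

\title{Rigorous results on the chiral and the spin order of the
three-dimensional {\it XY\/} spin glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ordering of the {\it XY\/} spin glass on the simple-cubic lattice with
nearest-neighbor Gaussian couplings is studied analytically. Simulations have
suggested that the chiral-glass (CG) order sets in above the spin-glass (SG)
order, $0<T_{SG}<T_{CG}$, but this spin-chirality decoupling is disputed. We
prove three results for the simulated model itself. First, the CG and the SG
susceptibilities both diverge as $T\to0$. Second, whenever the SG correlation
length stays finite, the SG Binder parameter obeys
$g_{SG}\le-6q_{CG}/\chi_{SG}^2+o(1)$, where $q_{CG}$ is the CG order parameter
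and $\chi_{SG}$ the SG susceptibility. A decoupled phase therefore has a
strictly negative $g_{SG}$. Third, wherever the two- and four-spin
correlations decay exponentially, the CG order is equivalent to the
nonvanishing of one fourth cumulant of the spin-overlap tensor. This gives a
necessary and sufficient condition for $T_{SG}<T_{CG}$ in terms of the spin
overlap alone. Whether the condition is met is not decided here.
\end{abstract}

\maketitle

\section{INTRODUCTION}

The Edwards-Anderson model~\cite{EA} is the standard model of a short-range
spin glass (SG). For vector spins, frustration produces noncollinear
structures, whose handedness Villain identified as an Ising-like variable, the
chirality~\cite{Villain}. Kawamura and collaborators proposed that the
chirality freezes at a higher temperature than the spin~\cite{KT,KL}. Between
the two transitions there would be a chiral-glass (CG) phase, with broken
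spin-reflection symmetry and unbroken spin-rotation symmetry.

For the three-dimensional (3D) {\it XY\/} SG the numerical evidence is divided.
Lee and Young~\cite{LY} and Pixley and Young~\cite{PY} compared the two
correlation lengths and saw no decoupling. Obuchi and Kawamura~\cite{OK}
reached the linear size $L=40$ and obtained $T_{SG}=0.275^{+0.013}_{-0.052}$
and $T_{CG}=0.313^{+0.013}_{-0.018}$. These two values come from extrapolations
of different quantities, because the CG correlation length gave no usable
estimate. A similar disagreement persists for Heisenberg spins~\cite{NS,OUK}.

Little has been proved. SG order at positive temperature was recently
established for Ising spins on the 3D Migdal-Kadanoff lattice~\cite{Pei} and
in long-range chains~\cite{FPR}. On the cubic lattice it is open even for Ising
spins~\cite{Pei}. We know of no published theorem on the chiral order of the
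model simulated in Refs.~\onlinecite{LY,PY,OK}. The closest earlier work is the
appendix of Ref.~\onlinecite{OK}. It postulates a Gaussian law for the
spin-overlap tensor with an undetermined bias $h$ on the determinant, and
deduces $g_{SG}=-h^2/4$ for the SG Binder parameter in the CG phase. The idea
that chiral order shows up in the determinant comes from there.

In this paper we prove that both susceptibilities diverge as $T\to0$
(Theorem~\ref{th:zero}). We prove, with no ansatz, that decoupling forces
$g_{SG}<0$, by a finite-size inequality among quantities that have already been
simulated (Theorem~\ref{th:sign}). We then find the exact asymptotic form of
$g_{SG}$, which has a term missing from the ansatz, and a necessary and
sufficient condition for decoupling (Theorem~\ref{th:iff}). We do not prove
$0<T_{SG}<T_{CG}$, and we give no new estimates of temperatures or exponents.

The model is introduced in Sec.~\ref{sec:model} and the observables in
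Sec.~\ref{sec:quant}. The theorems are proved in Sec.~\ref{sec:results}.
Section~\ref{sec:crit} concerns the transition points, and
Sec.~\ref{sec:sum} is a summary. The appendix shows that the plaquette
chirality controls the chirality of spin pairs at any fixed distance.

\section{MODEL}\label{sec:model}

Spins $\bm S_i=(\cos\theta_i,\sin\theta_i)$ occupy the $N=L^3$ sites of a
periodic simple-cubic lattice, $L\ge3$. We write $|i-j|$ for the maximum-norm
distance on this torus, and
\[
c_{ij}=\cos(\theta_i-\theta_j),\qquad s_{ij}=\sin(\theta_i-\theta_j).
\]
The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{\Ave{i,j}}J_{ij}\,c_{ij},
\end{equation}
with independent standard Gaussian nearest-neighbor couplings. The thermal
average at $T=1/\beta$ is $\Ave{\cdots}$ and the disorder average is
$[\cdots]$. Superscripts $(1),(2)$ label independent replicas with common
couplings. Each Gibbs measure is invariant under the global $O(2)$ maps
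$\theta_i\to\pm\theta_i+\mathrm{const}$. Disorder averages are invariant under
the lattice symmetries. The constants $K$, and those in $O(\cdot)$, may depend
on $T$ but not on $L$.

\section{PHYSICAL QUANTITIES}\label{sec:quant}

The spin-overlap tensor is
$q_{\alpha\beta}=N^{-1}\sum_iS^{(1)}_{i\alpha}S^{(2)}_{i\beta}$. With
$q_s^2=\sum_{\alpha\beta}q_{\alpha\beta}^2$, direct expansion gives
\begin{equation}\label{eq:inv}
q_s^2=\frac1{N^2}\sum_{i,j}c^{(1)}_{ij}c^{(2)}_{ij},\quad
2\det q=\frac1{N^2}\sum_{i,j}s^{(1)}_{ij}s^{(2)}_{ij}.
\end{equation}
Put $C_s(x)=[\Ave{c_{0x}}^2]\ge0$ and $\chi_J=N\Ave{q_s^2}$. The SG
susceptibility is $\chi=\chi_{SG}=[\chi_J]=\sum_xC_s(x)\ge1$. Following
Ref.~\onlinecite{OK}, the Binder parameter, the non-self-averageness parameter
and the correlation length are defined by
\begin{gather}
g_{SG}=3-\frac{2N^2[\Ave{q_s^4}]}{\chi^2},\qquad
A_{SG}=\frac{[\chi_J^2]}{\chi^2}-1,\\
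4\sin^2(\pi/L)\,\xi_{SG}^2=\chi/\hat\chi-1,\label{eq:xi}
\end{gather}
where $\hat\chi=\sum_xC_s(x)\cos(2\pi x_1/L)\in(0,\chi]$.

The chirality of a plaquette $p$ is the directed sum
\begin{equation}
\kappa_p=\frac1{2\sqrt2}\sum_{\Ave{i,j}\in p}\mathrm{sgn}(J_{ij})\,s_{ij}.
\end{equation}
Let $q_\kappa=N^{-1}\sum_{p\perp\mu}\kappa^{(1)}_p\kappa^{(2)}_p$, summed over
the plaquettes normal to an axis $\mu$. The CG order parameter
$q_{CG}=[\Ave{q_\kappa^2}]$ does not depend on $\mu$, and $\chi_{CG}=Nq_{CG}$.

We introduce the cumulant
\begin{equation}
\Gamma=N^2\bigl[\Ave{12(\det q)^2-q_s^4}\bigr].
\end{equation}
It would vanish if the four $q_{\alpha\beta}$ were independent centered
Gaussians of equal variance. For an integer $R\ge1$ we also use the truncated
sums
\[
X_R=\frac1N\sum_{|i-j|\le R}c^{(1)}_{ij}c^{(2)}_{ij},\quad
Y_R=\frac1N\sum_{|i-j|\le R}s^{(1)}_{ij}s^{(2)}_{ij}
\]
over ordered pairs, and their moments
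\[
\chi_R=[\Ave{X_R}],\quad V_R=[\Ave{X_R^2}]-\chi_R^2,\quad U_R=[\Ave{Y_R^2}].
\]

The last of these bounds the CG order parameter. Let
$S=N^{-2}\sum_{e,f}[\Ave{s_es_f}^2]$, summed over bonds. The Cauchy-Schwarz
inequality gives
$\Ave{\kappa_p\kappa_{p'}}^2\le\frac14\sum_{e\in p,f\in p'}\Ave{s_es_f}^2$.
A bond normal to $\mu$ lies in two plaquettes normal to $\mu$, and two given
bonds are both normal to at most two axes. Summing over $\mu$ gives
$3q_{CG}\le2S$. All terms of $U_R$ are nonnegative, and each bond gives two
ordered pairs. Hence
\begin{equation}\label{eq:Uq}
U_R\ge4S\ge6q_{CG}.
\end{equation}

Finally we state what it means for the spin to be disordered. In
$\Theta=\theta_i-\theta_j+\theta_k-\theta_l$, give the four points, which may
coincide, the charges $+,-,+,-$.

\smallskip\noindent
{\bf Condition (D).} {\it There are $K_0$ and $\xi_0$, independent of $L$, such
that $[\Ave{\cos\Theta}^2]\le K_0e^{-r/\xi_0}$ whenever the four points split
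into two groups of nonzero charge at distance at least $r$.}
\smallskip

The case $j=k=l$ is the exponential decay of $C_s$. Condition (D) says nothing
about two distant neutral groups, so it leaves room for chiral order. We define
$T_{SG}$ as the infimum of the temperatures above which (D) always holds. We
define $T_{CG}$ as the supremum of the temperatures with $\limsup_Lq_{CG}>0$,
or zero if there are none.

\section{RESULTS}\label{sec:results}

\subsection{Divergence of both susceptibilities}

\begin{theorem}\label{th:zero}
Let $O=c_{0x}$ or $O=\kappa_p\kappa_{p'}$, at fixed positions. Then
$\lim_{T\to0}\limsup_L[\Ave{O^2}-\Ave O^2]=0$. Moreover,
\[
\lim_{T\to0}\liminf_{L\to\infty}\chi_{SG}
=\lim_{T\to0}\liminf_{L\to\infty}\chi_{CG}=\infty .
\]
\end{theorem}

For Ising spins the analog follows at once from Gaussian integration by parts.
Here that identity freezes only $c_e$. It leaves the sign of $s_e$ free, and we
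must exclude chiral domain walls that cost no energy.

\begin{proof}
Take any sequences $T\to0$ and $L\to\infty$. Along a subsequence, the law of
$(J,\theta^{(1)},\theta^{(2)})$ converges weakly to a translation-invariant law
on $\mathbb Z^3$, with independent Gaussian couplings. Write $\mathbb E$ for
its expectation. Integration by parts, as in the equilibration test of
Ref.~\onlinecite{PY}, gives
\[
[\Ave{c_e^2}-\Ave{c_e}^2]=T[J_e\Ave{c_e}]\le T .
\]
So in the limit $c^{(1)}_e=c^{(2)}_e$ on all bonds, almost surely (a.s.).

Each limiting configuration is a ground state, in the sense that no change of
finitely many spins lowers its energy. Indeed, the excess energy of a finite
set of spins, given the others, is a continuous local function that tends to
zero in probability as $T\to0$. In particular,
\begin{equation}\label{eq:stat}
\sum_jJ_{ij}s_{ij}=0\quad\text{at every site }i.
\end{equation}

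{\it Step 1: counting dimensions.} Let $\Lambda$ be a cube with $n$ sites, of
which $n_\partial$ are on its surface, and let $E$ be its set of bonds. Call a
bond collinear if $s_e=0$. Fix a subset $E_0\subset E$. Let $m_0$ and $m_1$ be
the numbers of components of the graphs $(\Lambda,E_0)$ and
$(\Lambda,E\setminus E_0)$, counting isolated sites.

Let $M$ be a $d$-dimensional manifold of configurations on $\Lambda$ whose set
of collinear bonds is exactly $E_0$. At the interior sites,
Eq.~(\ref{eq:stat}) is a linear system for $J\in\mathbb R^E$. Its matrix is the
incidence matrix of $(\Lambda,E\setminus E_0)$, with the columns rescaled and
$n_\partial$ rows deleted. Its rank is thus constant on $M$, and at least
$n-m_1-n_\partial$. The solutions $(\theta,J)$ form a manifold of dimension at
most $|E|+d+m_1+n_\partial-n$. If this is less than $|E|$, its projection on
$J$ has measure zero. So a.s.\ a ground state can lie in $M$ only if
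\begin{equation}\label{eq:dim}
n-d-m_1\le n_\partial .
\end{equation}
For each cube we use this for finitely many $M$.

{\it Step 2: all bonds are collinear, or none is.} The configurations with a
given $E_0$ form a manifold of dimension $m_0$. Build a multigraph whose
vertices are the $m_0+m_1$ components above. It has one edge for each site,
joining the two components that contain the site. It is connected, so its cycle
rank is $n-m_0-m_1+1$. By Eq.~(\ref{eq:dim}) this is a.s.\ at most
$n_\partial+1$.

Call a plaquette mixed if it has both collinear and noncollinear bonds. Going
around a mixed plaquette, the sites where the bond type changes form a closed
walk in the multigraph, with no repeated edge. Site-disjoint mixed plaquettes
therefore give independent cycles modulo 2. A plaquette meets at most 48
plaquettes, so $\Lambda$ has at most $48(n_\partial+1)$ mixed ones. Since
$n_\partial/n\to0$ for large cubes, translation invariance shows that a.s.\ no
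plaquette is mixed. Any two bonds are linked by a chain of plaquettes, which
proves the claim.

{\it Step 3: no bond is collinear.} An isolated plaquette with couplings
$(1,1,1,-1)$ has minimum energy $-2\sqrt2$. The minimizers have $\kappa=\pm1$,
and collinear configurations have $\kappa=0$. Let $F_p$ be the event that the
couplings of $p$ are within $\epsilon$ of these values, and that all other
bonds touching $p$ have $|J|<\epsilon$. For small $\epsilon$, compactness shows
that $|\kappa_p|\ge1/2$ on $F_p$ in every ground state. The event has a
probability $\pi_0>0$, so a.s.\ it occurs somewhere. By Step 2, no bond is
collinear.

{\it Step 4: the replicas agree up to $O(2)$.} The angle differences now obey
$\theta^{(2)}_e=\varepsilon_e\theta^{(1)}_e$ with uniquely defined signs
$\varepsilon_e$. On every directed plaquette,
$\sum_e\varepsilon_e\theta^{(1)}_e=0$ modulo $2\pi$. If the four signs are not
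equal, this is a nontrivial integer relation among the four site angles. Thus
$k$ site-disjoint plaquettes of this kind confine $\theta^{(1)}$ to one of
finitely many manifolds with $d=n-k$, $E_0=\emptyset$ and $m_1=1$.
Equation~(\ref{eq:dim}) gives $k\le n_\partial+1$. As in Step 2, a.s.\ there is
no such plaquette. Hence $\varepsilon_e$ is constant, and $O^{(1)}=O^{(2)}$.
This proves the first assertion.

It follows that $[\Ave O^2]\to\mathbb E\,O^2$ along the subsequence. For all
sufficiently distant $p,p'$, the events $F_p$ and $F_{p'}$ are independent, so
$\mathbb E\,\kappa_p^2\kappa_{p'}^2\ge\pi_0^2/16$. For the spins,
$c_{ij}^2=\frac12+\frac12\cos2(\theta_i-\theta_j)$ gives
$\sum_{i,j\in\Lambda}c_{ij}^2\ge n^2/2$, so $\sum_x\mathbb E\,c_{0x}^2=\infty$.
Both susceptibilities are sums of nonnegative terms $[\Ave O^2]$. They diverge
by Fatou's lemma.
\end{proof}

\subsection{The sign of the SG Binder parameter}

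\begin{theorem}\label{th:sign}
For all $L\ge3$, $T>0$ and $R\ge1$,
\begin{equation}\label{eq:main}
g_{SG}+\frac{6q_{CG}}{\chi^2}\le
\frac{9\pi^2\xi_{SG}^2}{R^2}+\frac{24(2R+1)^9}{N\chi^2}.
\end{equation}
If $\xi_{SG}$ is bounded as $L\to\infty$, then $\chi$ is bounded and
\begin{equation}\label{eq:bounded}
g_{SG}\le-6q_{CG}/\chi^2+O(N^{-2/11}).
\end{equation}
If $C_s(x)\le K_0e^{-|x|/\xi_0}$ for all $L$, then
\begin{equation}\label{eq:exp}
g_{SG}+3A_{SG}+6q_{CG}/\chi^2\le K(\ln L)^9/N .
\end{equation}
\end{theorem}

\begin{proof}
For a quadruple $(i,j,k,l)$ put
\[
u=\Ave{c_{ij}c_{kl}},\quad v=\Ave{s_{ij}s_{kl}},\quad
w=\Ave{\cos(\theta_i+\theta_j-\theta_k-\theta_l)}.
\]
The addition formulas give $u\pm v=\Ave{\cos(\theta_i-\theta_j\mp\theta_k\pm\theta_l)}$
and
\begin{align*}
2\Ave{c_{ik}c_{jl}}&=u+v+w,&2\Ave{c_{il}c_{jk}}&=u-v+w,\\
2\Ave{s_{ik}s_{jl}}&=u+v-w,&2\Ave{s_{il}s_{jk}}&=u-v-w.
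\end{align*}
Let $\Phi$ be the sum of $\Ave{cc}^2$ over the three pairings of the four
points, and $\Psi$ the same sum of $\Ave{ss}^2$. Then
\begin{align}
\Phi&=\tfrac32u^2+\tfrac12v^2+uw+\tfrac12w^2,\label{eq:Phi}\\
3\Psi-\Phi&=4v^2-4uw+w^2.\label{eq:Psi}
\end{align}
Both are symmetric in the four points, and $0\le\Phi\le3$. By
Eq.~(\ref{eq:inv}),
\begin{equation}\label{eq:sums}
N^4[\Ave{q_s^4}]=\tfrac13\sum_{ijkl}[\Phi],\qquad
N^2\Gamma=\tfrac13\sum_{ijkl}[3\Psi-\Phi].
\end{equation}

Let $\Omega_R$ be the set of quadruples with $|i-j|\le R$ and $|k-l|\le R$. Let
$\Omega'_R$ be its subset where $\{i,j\}$ and $\{k,l\}$ are more than $R$
apart. The difference has at most $4N(2R+1)^9$ elements. The three copies of
$\Omega'_R$ that belong to the three pairings are disjoint. Therefore
\[
\tfrac13\sum_{ijkl}\Phi\ge\sum_{\Omega'_R}\Phi
\ge\sum_{\Omega_R}\Phi-12N(2R+1)^9 .
\]
On $\Omega_R$ the sums of $u^2$ and $v^2$ are $N^2\Ave{X_R^2}$ and
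$N^2\Ave{Y_R^2}$. The cross term is nonnegative after summation:
\[
\sum_{\Omega_R}uw=\Bigl\langle\Bigl|\sum_{|i-j|\le R}c^{(1)}_{ij}
e^{\mathrm i(\theta^{(2)}_i+\theta^{(2)}_j)}\Bigr|^2\Bigr\rangle\ge0 .
\]
Hence
$2N^2[\Ave{q_s^4}]\ge3\chi_R^2+3V_R+U_R-24(2R+1)^9/N$. Since
$\chi^2-\chi_R^2\le2\chi(\chi-\chi_R)$, we obtain
\begin{equation}\label{eq:core}
g_{SG}+\frac{3V_R+U_R}{\chi^2}\le
6\,\frac{\chi-\chi_R}{\chi}+\frac{24(2R+1)^9}{N\chi^2}.
\end{equation}

It remains to bound the tail $\chi-\chi_R=\sum_{|x|>R}C_s(x)$. For
$|x_1|\le L/2$ we have $1-\cos(2\pi x_1/L)\ge8x_1^2/L^2$. So
Eq.~(\ref{eq:xi}) gives
\[
\sum_xx_1^2C_s(x)\le\frac{L^2}8(\chi-\hat\chi)\le\frac{\pi^2}2\xi_{SG}^2\chi .
\]
Adding the three directions,
\begin{equation}\label{eq:tail}
\chi-\chi_R\le\frac{3\pi^2\xi_{SG}^2}{2R^2}\,\chi .
\end{equation}
Equations~(\ref{eq:Uq}), (\ref{eq:core}), (\ref{eq:tail}) and $V_R\ge0$ give
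Eq.~(\ref{eq:main}).

If $\xi_{SG}$ is bounded, Eq.~(\ref{eq:tail}) gives
$\chi\le2\chi_R\le2(2R+1)^3$ for some fixed $R$. The choice
$R=\lceil N^{1/11}\rceil$ in Eq.~(\ref{eq:main}) gives Eq.~(\ref{eq:bounded}).

Under exponential decay, take $R=\lceil K\ln L\rceil$ with $K$ large.
Minkowski's inequality and $[\Ave{c_{0x}}^4]\le C_s(x)$ give
\[
\bigl[(\chi_J-\Ave{X_R})^2\bigr]^{1/2}\le\sum_{|x|>R}C_s(x)^{1/2}=O(1/N).
\]
In the same way $[\chi_J^2]$ is bounded. As $V_R$ is at least the disorder
variance of $\Ave{X_R}$, we get $V_R\ge\chi^2A_{SG}-O(1/N)$. Now
Eq.~(\ref{eq:core}) gives Eq.~(\ref{eq:exp}).
\end{proof}

Thus, if $\xi_{SG}$ stays bounded and $\liminf_Lq_{CG}>0$, then
$\limsup_Lg_{SG}<0$. No assumption on the number or the organization of the
pure states enters.

\subsection{A necessary and sufficient condition}

\begin{theorem}\label{th:iff}
Suppose that (D) holds at the temperature $T$.

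(a) $\Gamma\ge24q_{CG}-K/N$.

(b) For $R=\lceil K'\ln L\rceil$ with a large constant $K'$,
\begin{equation}\label{eq:exact}
\Gamma=4U_R,\qquad \chi^2g_{SG}=-3V_R-U_R,
\end{equation}
up to errors $O((\ln L)^9/N)$.

(c) Along any sequence of sizes $L\to\infty$, $\Gamma\to0$ if and only if
$q_{CG}\to0$.

Consequently, $T_{SG}<T_{CG}$ if and only if $\limsup_L\Gamma>0$ at some
temperature $T>T_{SG}$.
\end{theorem}

\begin{proof}
Each of $w$, $u+v$ and $u-v$ has the form $\Ave{\cos\Theta}$. So if one point
is at distance at least $r$ from the other three, (D) bounds $[u^2]$, $[v^2]$
and $[w^2]$ by $K_0e^{-r/\xi_0}$.

For a quadruple let $r=\max(|i-j|,|k-l|)$, and let $d$ be the distance between
$\{i,j\}$ and $\{k,l\}$. Let $\mathcal P$ be the set where $d>r$. Its three
copies, one for each pairing, are disjoint.

Consider a quadruple of diameter $D$ that lies in none of the copies. The
longest edge of its minimal spanning tree has length $\ell\ge D/3$. Removing
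this edge leaves two groups at distance $\ell$. If they are two pairs, one pair
has length exactly $\ell$, since otherwise the quadruple would lie in a copy of
$\mathcal P$. In every case, then, some point is at distance at least $D/3$
from the other three. At most $N(2D+1)^9$ quadruples have diameter $D$. So all
these quadruples contribute $O(N)$ to the sums in Eq.~(\ref{eq:sums}).

On $\mathcal P$, the groups $\{i,j\}$ and $\{k,l\}$ have charges $\pm2$ in $w$.
Hence $[w^2]\le K_0e^{-d/\xi_0}$. The diameter is at most $3d$ and $|u|\le1$,
so the terms $uw$ and $w^2$ also contribute $O(N)$.
Equations~(\ref{eq:Phi})--(\ref{eq:sums}) become
\begin{align}
N^2[\Ave{q_s^4}]&=\frac1{2N^2}\sum_{\mathcal P}[3u^2+v^2]+O(1/N),\label{eq:P1}\\
\Gamma&=\frac4{N^2}\sum_{\mathcal P}[v^2]+O(1/N).\label{eq:P2}
\end{align}

All but $O(N)$ of the quadruples formed by two bonds lie in $\mathcal P$. So
$\Gamma\ge16S-O(1/N)$, and Eq.~(\ref{eq:Uq}) gives (a).

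Next we compare $\mathcal P$ with $\Omega_R$. The set
$\Omega_R\setminus\mathcal P$ has at most $4N(2R+1)^9$ elements. On
$\mathcal P\setminus\Omega_R$ we have $r>R$, and a point of the longer pair is
at distance at least $r$ from the other three. So on this set the sums of
$[u^2]$ and $[v^2]$ are at most $N^2\delta(R)$, where
\[
\delta(R)=K_0\sum_{r>R}(2r+1)^6e^{-r/\xi_0}.
\]
For $R=\lceil K'\ln L\rceil$, both $\delta(R)$ and $\chi-\chi_R$ are $O(1/N)$.
Replacing $\mathcal P$ by $\Omega_R$ in Eqs.~(\ref{eq:P1}) and (\ref{eq:P2})
gives (b).

By (a), $\Gamma\to0$ implies $q_{CG}\to0$. Conversely, for each fixed $R$,
\[
-K/N\le\Gamma\le4U_R+4\delta(R)+K/N .
\]
If $q_{CG}\to0$, then $U_R\to0$ by Lemma~\ref{lem:loc} of the appendix. Letting
$L\to\infty$ and then $R\to\infty$ gives $\Gamma\to0$. This proves (c). The
last assertion follows from the definitions of $T_{SG}$ and $T_{CG}$.
\end{proof}

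When $V_R\to0$, Eq.~(\ref{eq:exact}) reproduces the formula of
Ref.~\onlinecite{OK} and fixes its unknown bias as $h^2=\Gamma/\chi^2$. The
additional term $-3V_R$ measures the fluctuations of the reflection-even
overlap $X_R$. It is nonzero whenever $\chi_J$ is non-self-averaging, as
Ref.~\onlinecite{OK} reports for the CG phase. The cumulant $\Gamma$ is free of
this term, so measuring both $\Gamma$ and $g_{SG}$ separates the two effects.

\section{CRITICAL PROPERTIES}\label{sec:crit}

We first check that (D) holds throughout the phase in which the chirality is
insensitive to distant spins. The tool is a local Ward identity of the kind
used by Aizenman and Simon for ferromagnets~\cite{AS}. For a bond $e=(m,n)$,
let $M_e(\ell)$ be the thermal expectation of $s_e$ conditional on all spins at
distance at least $\ell$ from $m$. Put $b(\ell)=[\Ave{M_e(\ell)^2}]$.

\begin{lemma}\label{lem:ward}
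If $b(\ell)\le Ke^{-\ell/\xi_\kappa}$ for all $L$ and $\ell$, then (D) holds
with every $\xi_0>2\xi_\kappa$.
\end{lemma}

\begin{proof}
Let the two groups be at distance at least $r\ge4$, and let the first have
charge $Q\ne0$. Let $A$ be the set of sites within $\ell=\lfloor r/2\rfloor$ of
the first group. Integrating $\sum_{m\in A}\partial/\partial\theta_m$ by parts
against $\sin\Theta$ gives
\[
Q\Ave{\cos\Theta}=\beta\sum_{m\in A,\,n\notin A}J_{mn}\Ave{s_{mn}\sin\Theta}.
\]
There are at most $18(r+1)^2$ bonds in the sum. In each, $m$ is at distance at
least $\ell$ from all four points, so
$|\Ave{s_e\sin\Theta}|\le\Ave{M_e(\ell)^2}^{1/2}$. For every $a>1$, H\"older's
inequality gives
$[J_e^2\Ave{M_e(\ell)^2}]\le[|J_e|^{2a}]^{1/a}b(\ell)^{1-1/a}$. Hence
$[\Ave{\cos\Theta}^2]\le K_a\,r^4\,b(\ell)^{1-1/a}$, and we take $a$ large.
\end{proof}

The hypothesis of the lemma holds for $T\ge8$, by the usual percolation
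argument. Write the weight of a bond as $e^{-\beta|J_e|}(1+\Delta_e)$ with
$\Delta_e\ge0$, and call the bond open when $\Delta_e$ is chosen. Given the
spins, bonds are open independently, with probability at most $2\beta|J_e|$.
The mean of this bound is less than $1/5$, so open paths of length $\ell$ are
exponentially rare. If the clusters of $m$ and $n$ do not reach the fixed
spins, reflecting them reverses $s_e$. Thus $b(\ell)$ decays exponentially. In
particular, $T_{SG}$ is finite.

Now suppose that the two transitions are decoupled, so that $C_s$ decays
exponentially at $T_{CG}$. Suppose also that $q_{CG}\ge cL^{-1-\eta_{CG}}$
there, with $c>0$ and $\eta_{CG}<2$. This dominates the error in
Eq.~(\ref{eq:exp}). For some $c'>0$ and all large $L$ we obtain
\begin{equation}
g_{SG}(T_{CG},L)\le-c'L^{-1-\eta_{CG}} .
\end{equation}
The SG Binder parameter must therefore be negative already at the CG
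transition point. The estimate $\eta_{CG}\approx0.26$ of
Ref.~\onlinecite{OK} is well inside the required range.

Above $T_{CG}$, Theorem~\ref{th:iff}(a) reads $N\Gamma\ge24\chi_{CG}-K$, where
$K$ depends only on $K_0$ and $\xi_0$. If (D) holds uniformly near $T_{CG}$,
the spin cumulant $N\Gamma$ diverges there at least as fast as $\chi_{CG}$,
while $\chi_{SG}$ stays finite.

\section{Summary and Discussion}\label{sec:sum}

We studied the 3D {\it XY\/} SG with nearest-neighbor Gaussian couplings,
without modifying the lattice or the disorder. Neither the CG nor the SG
susceptibility stays bounded down to $T=0$. A CG phase with a finite SG
correlation length has a strictly negative SG Binder parameter. Within the
spin-disordered phase, the CG order is equivalent to a nonzero cumulant
$\Gamma$ of the spin overlap.

These results allow the decoupling to be tested at a single temperature. The
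quantity $\Gamma$ needs only the tensor $q_{\alpha\beta}$, which simulations
already compute. It involves neither a CG correlation length nor a difference
of two extrapolated temperatures. The test can also refute the scenario. If
$\liminf_Lg_{SG}\ge0$ at a temperature where $\xi_{SG}$ stays bounded, there is
no CG order at that temperature.

Reference~\onlinecite{OK} reports neither a dip nor a crossing of $g_{SG}$ up
to $L=40$. This does not contradict decoupling, because the right-hand side of
Eq.~(\ref{eq:main}) is far too large at such sizes. If the scenario is correct,
however, $g_{SG}$ must turn negative on sufficiently large lattices. Proving
that it does, and proving that either transition temperature is positive,
remain open problems.

\appendix*
\section{The plaquette chirality controls the chirality of spin pairs}

\begin{lemma}\label{lem:loc}
Fix $T>0$ and $R\ge1$. If $q_{CG}\to0$ along a sequence $L\to\infty$, then
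$U_R\to0$ along that sequence.
\end{lemma}

\begin{proof}
Fix $a,a'$ with $|a|,|a'|\le R$, and put $F=s_{0a'}$ and $G_y=s_{y,y+a}$. By
translation invariance, $U_R$ is a finite sum of terms
$N^{-1}\sum_y[\Ave{FG_y}^2]$. We show that each tends to zero.

Let $B=\{x:|x|\le R\}$, let $E$ be its set of bonds, and let $p$ be a plaquette
in $B$. With $Q_G=N^{-1}\sum_yG^{(1)}_yG^{(2)}_y$, we have $|Q_G|\le1$ and
\begin{equation}\label{eq:kG}
\frac1N\sum_y[\Ave{\kappa_pG_y}^2]=[\Ave{q_\kappa Q_G}]\le q_{CG}^{1/2}.
\end{equation}
We discard the boundedly many $y$ for which $y$ or $y+a$ lies in $B$.

Set the couplings in $E$ to zero. In the resulting Gibbs measure, let
$\rho(\theta_B)$ be the density of the spins in $B$ with respect to the
normalized uniform measure. Let $f_y(\theta_B)$ be $\rho$ times the conditional
expectation of $G_y$. Then $|f_y|\le\rho\le W$, where
$W=\exp(2\beta\sum|J_e|)$ with the sum over the bonds leaving $B$. The number
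$[W^2]$ is finite and independent of large $L$.

The function $f_y$ does not depend on the couplings in $E$. It lies in the
Hilbert space $\mathcal K$ of square-integrable functions of $\theta_B$ that
are rotation invariant and reflection odd. Restoring the couplings
$J\in\mathbb R^E$ gives, for any function $A$ of $\theta_B$,
\begin{equation}\label{eq:tilt}
\Ave{AG_y}=\frac1{Z_J}\int Af_y\,e^{\beta J\cdot c}\,d\theta_B .
\end{equation}
Here $c=(c_e)_{e\in E}$ and $|\ln Z_J|\le\beta\sum_{e\in E}|J_e|$.

Let $\kappa^+$ be $\kappa_p$ with all signs positive. Define a bounded operator
$\mathcal T:\mathcal K\to L^2([0,1]^E)$ by
\[
(\mathcal Tf)(J)=\int\kappa^+f\,e^{\beta J\cdot c}\,d\theta_B .
\]
On $[0,1]^E$ the Gaussian density is bounded below and $Z_J$ is bounded above.
Equations~(\ref{eq:kG}) and (\ref{eq:tilt}) therefore give
\begin{equation}\label{eq:Tf}
\frac1N\sum_y\bigl[\|\mathcal Tf_y\|^2\bigr]\le Kq_{CG}^{1/2}\to0 .
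\end{equation}

The operator $\mathcal T$ is injective. Suppose $\mathcal Tf=0$. By uniqueness
of Laplace transforms, the image of the signed measure $\kappa^+f\,d\theta_B$
under $\theta_B\mapsto c$ is zero. Outside a null set, $c$ determines
$\theta_B$ up to $O(2)$. Indeed, another configuration with the same cosines
has angle differences $\varepsilon_e\theta_e$. As in Step 4 of
Theorem~\ref{th:zero}, nonconstant signs impose one of finitely many nontrivial
relations on $\theta_B$. The $O(2)$-invariant function $\kappa^+f$ is thus
almost everywhere a measurable function of $c$, and so it vanishes. Since
$\kappa^+$ is analytic and not identically zero, $f=0$.

It follows that the adjoint $\mathcal T^*$ has dense range. Fix
$J\in\mathbb R^E$ and $\epsilon>0$. The function $Fe^{\beta J\cdot c}$ lies in
$\mathcal K$, so there is a $\phi$, independent of $L$, with
$\|Fe^{\beta J\cdot c}-\mathcal T^*\phi\|\le\epsilon$. Then
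\[
\Bigl|\int Ff_y\,e^{\beta J\cdot c}\,d\theta_B\Bigr|
\le\epsilon W+\|\phi\|\,\|\mathcal Tf_y\| .
\]
Square this, and average over $y$ and over the couplings outside $E$. By
Eq.~(\ref{eq:Tf}), the upper limit as $L\to\infty$ is at most
$2\epsilon^2[W^2]$, and $\epsilon$ is arbitrary. By Eq.~(\ref{eq:tilt}), the
same average of $\Ave{FG_y}^2$ tends to zero for every $J$. It is bounded by
one, so dominated convergence in $J$ completes the proof.
\end{proof}

\end{document}
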